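\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Infinitesimal deformations of Brill--Noether varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G^r_d$ and $W^r_d$ be the Brill--Noether varieties of a Petri curve $C$ of genus $g$, where $r\geq1$ and $g-d+r\geq2$. We show that if their dimension $\rho$ is at least two, then all their small deformations come from $C$, with exactly one exception. The exception is the surface $W^1_5$ in genus six, whose Kuranishi space is smooth of dimension $16$. We also determine the deformations of the pair $(\Pic^d(C),W^r_d)$ for $\rho\geq1$ and $g\geq7$, and the cohomology of the tangent bundle of $G^r_d$ in degrees up to $\rho-2$. The deformations for $r=0$ were found by Kempf, Fantechi and Lombardi--Tirabassi.
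\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and put $J=\Pic^d(C)$. Let $W=W^r_d(C)\subset J$ be the locus of line bundles with at least $r+1$ independent sections. Let $G=G^r_d(C)$ be the variety of linear series of degree $d$ and dimension $r$. We assume that $C$ is a \emph{Petri curve}, that is,
$$H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\longrightarrow H^0(\omega_C)$$
is injective for every line bundle $L$. A general curve has this property \cite{Gi}. If the number
$$\rho=g-(r+1)(g-d+r)$$
is positive, then $G$ is smooth, connected and of dimension $\rho$ (see \cite{ACGH}, \cite{FL}). A deformation of $C$ induces deformations of $G$, of $W$ and of the pair $(J,W)$. We determine when there are others.

For $r=0$ the variety $G$ is the symmetric product $C^{(d)}$. Kempf proved that the Kodaira--Spencer map $H^1(C,T_C)\to H^1(C^{(d)},T_{C^{(d)}})$ is bijective if $C$ is not hyperelliptic \cite{Ke}. Fantechi extended this to all curves of genus at least three \cite{Fa}. Lombardi and Tirabassi proved the analogous statements for $W^0_d$ and $(J,W^0_d)$ when $d<g-1$ and $C$ is not hyperelliptic \cite{LT}. Izadi studied which curves of divisors contained in a pencil can follow $J$ out of the Jacobian locus \cite{Iz}. For $r\geq1$ there are Lefschetz theorems \cite{De} and a generic Torelli theorem \cite{PT}, but we know of no general computation of the deformations.

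From now on we assume that $r\geq1$ and $g-d+r\geq2$. (If $g-d+r=1$, Serre duality identifies $W$ with $W^0_{2g-2-d}$.) Our main result is Theorem \ref{thm-abstract}:

\begin{theorem}\label{thm1}
Let $\rho\geq2$ and $(g,r,d)\neq(6,1,5)$. Then every first order deformation of $G$ or of $W$ is induced by a unique first order deformation of $C$. The Kuranishi spaces of $G$ and $W$ are isomorphic to that of $C$, so they are smooth of dimension $3g-3$.
\end{theorem}

The excluded case is a true exception (Theorem \ref{thm-six}):

\begin{theorem}\label{thm2}
If $g=6$, the Kuranishi space of the surface $W^1_5(C)$ is smooth of dimension $16$. The deformations induced from $C$ form a smooth hypersurface in it.
\end{theorem}

The additional deformations come from Beauville's special surfaces in Prym varieties.

When $\rho=1$, the locus $W$ is a curve of genus larger than $g$, so it has many more deformations than $C$. It is nevertheless rigid relative to the Jacobian (Theorem \ref{thm-pair}):

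\begin{theorem}\label{thm3}
Let $\rho\geq1$ and $(g,r,d)\neq(5,1,4),\,(6,1,5)$. Then every first order deformation of the pair $(J,W)$ is induced by a unique first order deformation of $C$. Moreover $H^0(W,N_{W/J})=H^0(J,T_J)$.
\end{theorem}

Thus $W$ moves in $J$ only by translation, and it cannot follow $J$ out of the Jacobian locus. The exception $(5,1,4)$ is classical. In that case $W\subset J$ is the Abel--Prym curve of an \'etale double cover of a curve of genus six \cite{Ma}, so the pair has at least $15$ moduli.

We also compute higher cohomology (Theorem \ref{thm-cohomology}). Let $\cN$ be the dual of the kernel of $H^0(\omega_C)\otimes\cO_C\to\omega_C$.

\begin{theorem}\label{thm4}
Suppose that $0\leq i\leq\rho-2$, or that $d\leq g-2$ and $0\leq i\leq\rho-1$. Then
$$H^i(G,T_G)\cong H^1\big(C,\,T_C\otimes\textstyle\bigwedge^{i-1}\cN\big),\qquad
h^i(G,T_G)=(3g-1-2i)\displaystyle\binom{g-1}{i-1}.$$
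\end{theorem}

The proofs compare the direct image of $T_G$ on $J$ with an Atiyah complex that does not depend on $r$. The technique of identifying the direct image of a tangent bundle with an adjoint Atiyah bundle, and reading off cohomology on the universal divisor, is used for Quot schemes in \cite{BGS}. The comparison between deformations of a determinantal scheme and deformations of its matrix goes back to Ellingsrud \cite{El}. We control the difference by the complexes of Lascoux and Weyman \cite{La}, \cite{We}.

Sections 2 and 3 contain a vanishing theorem for Picard bundles and the computations with these complexes. Section 4 introduces the Atiyah complex. These three sections suffice when $\rho\geq3$. Sections 5 and 6 supply the finer statements needed for curves and surfaces. The main results are deduced in Section 7.

\section{Picard bundles}

Put
$$k=r+1,\qquad l=g-d+r,\qquad c=kl,\qquad\text{so that }\rho=g-c.$$
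The constructions of Sections 2 to 4 will also be applied with $r=0$ and the same $d$. In that case $l$ may be any integer.

Let $\cL$ be a Poincar\'e bundle on $C\times J$ which is trivial on $\{x_0\}\times J$ for some $x_0\in C$. Its restrictions $\cL_x=\cL|_{\{x\}\times J}$ lie in $\Pic^0(J)$. For a divisor $D$ of large degree on $C$, let $E_D$ be the direct image of $\cL(D)$ on $J$. It is a vector bundle with $c_1(E_D)=-\theta$, where $\theta$ is the principal polarization \cite[Chapter VII]{ACGH}.

We call a vector bundle $X$ on $J$ \emph{negative} if $H^i(J,X\otimes\alpha)=0$ for all $i\neq g$ and all $\alpha\in\Pic^0(J)$. For a bounded complex $X_\bullet$ of negative bundles, indexed homologically,
\begin{equation}\label{top}
\bH^i(J,X_\bullet)=H_{g-i}\big(H^g(J,X_\bullet)\big).
\end{equation}
The first assertion of the next lemma is in the spirit of the tensor product theorems of \cite{PaPo}.

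\begin{lemma}\label{lem-eval}
If $X$ is negative, then so is $X\otimes E_D^{\otimes a}$. A class in $H^g(J,X\otimes E_D^{\otimes a})$ vanishes if its evaluation in $H^g(J,X\otimes\cL_{y_1}\otimes\cdots\otimes\cL_{y_a})$ vanishes for general $y\in C^a$.
\end{lemma}

\begin{proof}
The cohomology of $X\otimes\alpha\otimes E_D^{\otimes a}$ is that of $X\otimes\alpha\otimes\bigotimes_j\cL^{(j)}(D)$ on $C^a\times J$, where $\cL^{(j)}(D)$ is pulled back using the $j$-th factor. The only nonzero direct image of this sheaf on $C^a$ is $R^g$. It is a vector bundle $V$, and its formation commutes with base change. Hence the cohomology vanishes in degrees below $g$, and equals $H^0(C^a,V)$ in degree $g$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem-neg}
Fix $s\geq1$ and $a,b\geq0$. If $\deg D$ is large enough, then $(\det E_D)^s\otimes E_D^{\otimes a}\otimes(E_D^\vee)^{\otimes b}$ is negative.
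\end{lemma}

\begin{proof}
By Lemma \ref{lem-eval} we may take $a=0$. By Serre duality, we need $H^i(J,M\otimes E_D^{\otimes b})=0$ for all $i>0$ and all line bundles $M$ of class $s\theta$. This group is $H^i(C^b,V_M\otimes\cO(D)^{\boxtimes b})$, where the vector bundle $V_M$ is the direct image of $M\otimes\bigotimes_j\cL^{(j)}$. Write $\cO(D)=\cO(mx_0)\otimes\eta$ with $\eta\in\Pic^0(C)$. The bundles $V_M\otimes\eta^{\boxtimes b}$ form a family with projective base, which does not depend on $m$. Serre vanishing for this family gives the result.
\end{proof}

Now fix a sum $D$ of $m$ general points of $C$. Lemma \ref{lem-neg} will be applied to $D$ and to the divisors $D-x$, for finitely many triples $(s,a,b)$ depending only on $(g,r,d)$. We take $m$ large enough for all of them, and large compared with $g$ and $d$. Evaluation along $D$ gives a map
$$\gamma\colon E:=E_D\longrightarrow F:=\bigoplus_{p\in D}\cL_p .$$
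The complex $\cP=[E\to F]$, in degrees $0,1$, is the derived direct image of $\cL$. The ranks of $E$ and $F$ are $e=t+k$ and $f=t+l$, where $t=m-l$. The line bundle $\Theta=\det F\otimes\det E^\vee$ has class $\theta$.

Let $Y=\Gr(k,E)\to J$, with tautological sequence $0\to S\to E\to U\to0$. Then $G\subset Y$ is the zero scheme of the section $\sigma=\gamma|_S$ of $S^\vee\otimes F$, and it has the expected codimension. Let $\phi\colon G\to J$ be the projection.

\section{Grassmann bundle computations}

We first work universally. Let $E$ and $F$ be vector spaces of dimensions $e=t+k$ and $f=t+l$. Let $\mathsf H=\Hom(E,F)$, with coordinate ring $\mathsf A=\Sym(E\otimes F^\vee)$ and universal map $\gamma$. Let $Z\subset\mathsf H\times\Gr(k,E)$ be the zero scheme of $\gamma|_S$, and let $q\colon Z\to\mathsf H$ be the projection. Its relative dimension is $-c$, and
\begin{equation}\label{omega}
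\omega_{Z/\mathsf H}=\Theta^k\otimes(\det S^\vee)^{l-k}.
\end{equation}
All modules and maps below are equivariant for $\mathrm{GL}(E)\times\mathrm{GL}(F)$. They are graded by giving $F^\vee$ degree one. Since the group is reductive, a morphism in the derived category between bounded free complexes is a chain map, unique up to homotopy.

Let $\cV$ be a homogeneous bundle on $\Gr(k,E)$. By \cite[Theorems 5.1.2 and 5.4.1]{We}, $Rq_*\cV$ is represented by a minimal free complex $K(\cV)$, whose term in position $n$ is
$$K_n(\cV)=\bigoplus_\lambda H^{|\lambda|-n}\big(\Gr(k,E),\cV\otimes\bS_\lambda S\big)\otimes\bS_{\lambda'}F^\vee\otimes\mathsf A .$$
Here $\lambda$ runs over the partitions with at most $k$ parts, each at most $f$. The complex $K(\cO)$ is the Lascoux resolution of the ideal of minors of size $t+1$. It begins with $\mathsf A$, the minors, and their linear syzygies \cite[\S6.1]{We}.

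We need the bundles $\cV=\cO$, $S^\vee$, $S^\vee\otimes U$ and $(\det S^\vee)^h$, with $h\geq1$ independent of $t$. The summands of $\cV\otimes\bS_\lambda S$ are of the form $\bS_\mu S$ or $U\otimes\bS_\mu S$. The weight $\mu$ is $\lambda$, or $\lambda$ with one entry lowered by one, or $\lambda-(h^k)$. By Bott's theorem \cite[Corollary 4.1.9]{We}, a summand has cohomology exactly in the following cases. In each of them $0\leq s\leq k$ and $\mu_{s+1}\leq s$, and conditions on $\mu_0$ or $\mu_{k+1}$ are void.
\begin{enumerate}
\item[(a)] $\bS_\mu S$ with $\mu_s\geq t+s$. Then $H^{st}=\bS_\nu E$, where
$$\nu=(\mu_1-t,\dots,\mu_s-t,\,s^t,\,\mu_{s+1},\dots,\mu_k).$$
\item[(b)] $U\otimes\bS_\mu S$ with $\mu_s\geq t+s+1$. Then $H^{st}=\bS_\nu E$, where
$$\nu=(\mu_1-t,\dots,\mu_s-t,\,s+1,\,s^{t-1},\,\mu_{s+1},\dots,\mu_k).$$
\item[(c)] $U\otimes\bS_\mu S$ with $s\geq1$, $\mu_{s-1}\geq t+s$ and $\mu_s=t+s-1$. Then $H^{st-1}=\bS_\nu E$, where
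$$\nu=(\mu_1-t,\dots,\mu_{s-1}-t,\,s^{t+1},\,\mu_{s+1},\dots,\mu_k).$$
\end{enumerate}
We call $s$ the \emph{level} of the corresponding term of $K(\cV)$. Terms of level zero are generated in degrees bounded independently of $t$. The other terms are generated in degrees at least $t$. So the terms of level zero form a subcomplex $K^0(\cV)$. Let $K^+(\cV)$ be the quotient.

\begin{lemma}\label{lem-zero}
Let $\cP^\vee=[F^\vee\to E^\vee]$, in positions $1,0$. For $\cV=\cO$, $S^\vee$, $S^\vee\otimes U$ and $(\det S^\vee)^h$ respectively, the natural map to $Rq_*\cV$ from
$$\mathsf A,\qquad\cP^\vee,\qquad[\Hom(F,E)\to\End(E)/\cO],\qquad\bS_{(h^k)}(\cP^\vee)$$
is an isomorphism onto $K^0(\cV)$.
\end{lemma}

\begin{proof}
Call the source $X$. Level zero means $\mu_1\leq0$, and the list above shows that $X_n$ and $K^0_n(\cV)$ are isomorphic modules, generated in degree $n$. In the last case both are $\bigoplus_{|\lambda|=n}\bS_{(h^k)/\lambda}E^\vee\otimes\bS_{\lambda'}F^\vee\otimes\mathsf A$.

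The natural map is represented by a chain map $u$. It lands in $K^0(\cV)$ for reasons of degree, and $u_0$ is bijective by the Borel--Weil theorem. If the differential of $X$ is injective on the generators of $X_n$ for all $n\geq1$, then by induction every $u_n$ is injective on generators, and hence bijective.

This injectivity is clear in the first three cases. In the last case $X$ is a direct summand of $(\cP^\vee)^{\otimes hk}$. A generator killed by the differential is killed by the odd derivation induced by any linear map $F^\vee\to E^\vee$. Let $v$ be such a generator in a position $n\geq1$, which we may take to be a nonzero weight vector. Choose a basis vector $\varphi$ of $F^\vee$ that occurs in $v$, and a basis vector $\varepsilon$ of $E^\vee$ that does not. This is possible because $e>hk$. The derivations $\varphi\mapsto\varepsilon$ and $\varepsilon\mapsto\varphi$ both kill $v$. Their anticommutator multiplies $v$ by a positive integer, which is a contradiction.
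\end{proof}

On $Z$ the map $\gamma$ induces $\bar\gamma\colon U\to F$. Consider the relative tangent complex
$$\bT=[S^\vee\otimes U\longrightarrow S^\vee\otimes F],$$
in degrees $0,1$. Represent its differential by a chain map $\beta\colon K(S^\vee\otimes U)\to K(S^\vee)\otimes F$. Then $Rq_*\bT$ is represented by the shifted cone $K(\bT)$ of $\beta$, where
$$K_n(\bT)=K_n(S^\vee\otimes U)\oplus\big(K_{n+1}(S^\vee)\otimes F\big).$$
Define $K^0(\bT)$ and $K^+(\bT)$ as before.

\begin{lemma}\label{lem-length}
Let $l\geq1$. Then $K^+_n(\cO)=0$ for $n>c$, and $K_n^+(\bT)=0$ for $n>c+1$. If $k<l$, then also $K^+_{c+1}(\bT)=0$. If instead $k=1$ and $l\leq0$, then $K^+(\cO)=K^+(\bT)=0$.
\end{lemma}

\begin{proof}
Consider a term of level $s\geq1$ in position $n$. Since $\mu_1\leq f=t+l$, we have $s\leq l$ in cases (a) and (c), and $s<l$ in case (b). In cases (a) and (b),
$$|\mu|-st\leq sl+(k-s)s=c-(k-s)(l-s).$$
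For $\cV=\cO$ we have $\mu=\lambda$, so $n\leq c$.

For $\cV=S^\vee$ and $S^\vee\otimes U$ we have $|\lambda|=|\mu|+1$. Therefore
\begin{align}
n&\leq c+1-(k-s)(l-s)&&\text{in cases (a) and (b),}\label{ab}\\
n&\leq c+1-(k-s+1)(l-s)&&\text{in case (c).}\label{cc}
\end{align}
If $s=k$ in case (a) or (b), then also $n\leq kf-kt=c$. So case (b) always gives $n\leq c$. Case (a) gives $n\leq c+1$, and $n\leq c$ if $k\leq l$. Case (c) gives $n\leq c+1$, and $n\leq c$ if $k<l$. This proves the assertions for $l\geq1$. If $k=1$, every term of positive level has $\lambda_1\geq t+1$, which forces $l\geq1$.
\end{proof}

Write
$$\Lambda=\textstyle\bigwedge^tE^\vee\otimes\bigwedge^tF,\qquad\delta=\bigwedge^t\gamma ,$$
so that $\delta$ is the section of $\Lambda$ formed by the minors of size $t$. Let
$$\Syz(E,F)=\ker\big(\Lambda^\vee\otimes E\otimes F^\vee\longrightarrow\Sym^{t+1}(E\otimes F^\vee)\big)$$
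be the space of their linear syzygies. There is a natural map $\Lambda\to\Syz(E,F)^\vee$, linear in $\gamma$, which kills $\delta$.

\begin{lemma}\label{lem-ends}
Let $2\leq k\leq l$ and $w=k(l-k)$. Write $K_n=K_n(\bT)$.
\begin{enumerate}
\item If $k<l$, then $K_c$ is a direct summand of $\Theta^{-k}\otimes E^{\otimes w}$ or of $\Theta^{-k}\otimes E^{\otimes(w-1)}\otimes F$. The map $\delta\colon K_c\to K_c\otimes\Lambda$ factors through the differential $K_c\to K_{c-1}$.
\item If $k=l$, then $K_{c+1}\to K_c$ is the map $\delta\colon\Theta^{-k}\to\Theta^{-k}\otimes\Lambda$. The map $K_c\to\Theta^{-k}\otimes\Syz(E,F)^\vee$ factors through $K_c\to K_{c-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the previous proof, $K_n=K_n(S^\vee\otimes U)$ for $n\geq c$. The inequalities \eqref{ab} and \eqref{cc} leave only the following terms in these positions.
$$\begin{array}{l|c|c|c|l}
 &\text{case}&n&\lambda&\text{term}\\ \hline
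l\geq k+2&\text{(b)},\ s=k&c&(f^k)&\Theta^{-k}\otimes\bS_{((l-k)^{k-1},\,l-k-1,\,1)}E\\
l=k+1&\text{(c)},\ s=k&c&(f^{k-1},f-1)&\Theta^{-k}\otimes\bigwedge^{k-1}E\otimes F\\
l=k&\text{(c)},\ s=k&c+1&(f^k)&\Theta^{-k}\\
l=k&\text{(b)},\ s=k-1&c&(f^{k-1},k)&\Theta^{-k}\otimes\Lambda
\end{array}$$

(1) By Cramer's rule, $\delta\colon U\to U\otimes\Lambda$ is the composite of $\bar\gamma$ with the map
$$F\longrightarrow\textstyle\bigwedge^{t-1}U^\vee\otimes\bigwedge^tF=U\otimes\bigwedge^tU^\vee\otimes\bigwedge^tF\subset U\otimes\Lambda$$
given, up to sign, by the exterior product with $\bigwedge^{t-1}\bar\gamma$. So multiplication by $\delta$ on $K(S^\vee\otimes U)$ is homotopic to $\psi\beta$ for some chain map $\psi$. Since $K_{c+1}=0$, in position $c$ this reads $\delta=\psi\beta+H\partial$, where $H$ is the homotopy and $\partial$ is the differential. This is the required factorization.

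(2) The complex $K(\bT)$ is exact at a general point of $\mathsf H$, so $K_{c+1}\to K_c$ is nonzero. By the Cauchy formula it is a scalar multiple of $\delta$, and we normalize the scalar to be one.

For the last assertion it suffices to show that $K_{c-1}^\vee\to K_c^\vee\to K_{c+1}^\vee$ is exact, since the syzygies then lift to $K_{c-1}^\vee$. By duality and \eqref{omega}, the cohomology of this sequence is $\bH^0(Z,\bT^\vee)\otimes\Theta^k$. The direct image of $\bT^\vee$ on the Grassmannian is
$$S\otimes[F^\vee\otimes\mathsf B\longrightarrow U^\vee\otimes\mathsf B],\qquad\mathsf B=\Sym(U\otimes F^\vee),$$
in degrees $-1,0$. The kernel of the map in brackets is a sum of bundles $\bS_\kappa U$ with $\kappa_t\geq0$. For these, $H^1(S\otimes\bS_\kappa U)=0$ by Bott's theorem. The cokernel is killed by the minors of size $t$. It is therefore a quotient of a sum of bundles $U^\vee\otimes\bS_\lambda U$ with $\lambda_t=0$. So its summands $\bS_\kappa U$ have $\kappa_t\leq0$, and for these $H^0(S\otimes\bS_\kappa U)=0$. Hence $\bH^0(Z,\bT^\vee)=0$.
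\end{proof}

By equivariance, all these complexes and maps can be pulled back to any variety carrying a map of vector bundles $\gamma\colon E\to F$ of ranks $e$ and $f$. Suppose that the zero scheme of $\gamma|_S$ in $\Gr(k,E)$ has the expected codimension, or is empty. Then the Koszul complex resolves its structure sheaf, so the pullback of $K(\cV)$ represents the derived direct image of $\cV$ from it. We keep the same notation for the pullbacks.

\begin{proposition}\label{prop-neg}
On $J$, all terms of $K^+(\cV)$ and of $K^+(\bT)$ are negative.
\end{proposition}

\begin{proof}
In each of (a), (b), (c), the sum of the absolute values of the entries of $\nu-(s^e)$ is bounded independently of $t$. So $\bS_\nu E$ is a summand of $(\det E)^s\otimes E^{\otimes a}\otimes(E^\vee)^{\otimes b}$, with $a$ and $b$ bounded. The bundles $F$ and $\bS_{\lambda'}F^\vee$ are sums of elements of $\Pic^0(J)$. Now apply Lemma \ref{lem-neg}.
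\end{proof}

\section{The Atiyah complex}

Let $At(E)$ be the Atiyah bundle of $E$ on $J$, that is, the sheaf of first order differential operators on $E$ with scalar symbol. Put $At(E,F)=At(E)\times_{T_J}At(F)$. Define the complex
$$\cA=\big[\Hom(F,E)\longrightarrow At(E,F)/\cO_J\longrightarrow\Hom(E,F)\big],$$
in degrees $-1,0,1$, with differentials $u\mapsto(u\gamma,\gamma u)$ and $(\nabla_1,\nabla_2)\mapsto\nabla_2\gamma-\gamma\nabla_1$. It does not depend on $r$. The symbol gives an exact sequence
\begin{equation}\label{atiyah}
0\longrightarrow\cA_0\longrightarrow\cA\longrightarrow T_J\longrightarrow0 .
\end{equation}

The tangent bundle $T_G$ is quasi-isomorphic to $[d\sigma\colon T_Y|_G\to S^\vee\otimes F]$. This complex is an extension of $\phi^*T_J$ by $\bT$.

A section of $At(E)$ defines a vector field on $Y$. In local trivializations, write $\nabla_1=v+a$ and $\nabla_2=v+b$, where $v$ is a vector field and $a,b$ are matrices. The vector field on $Y$ is then $(v,-\bar a)$, where $\bar a\colon S\to U$ is induced by $a$. Along $G$,
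$$d\sigma(v,-\bar a)=(v(\gamma)-\gamma a)|_S=(\nabla_2\gamma-\gamma\nabla_1)|_S .$$
Also $u\gamma$ kills $S$ along $G$. Together with the restriction $\Hom(E,F)\to S^\vee\otimes F$, this gives a chain map $\phi^*\cA\to[T_Y|_G\to S^\vee\otimes F]$ compatible with \eqref{atiyah}. We obtain morphisms
$$\Psi\colon\cA\longrightarrow R\phi_*T_G,\qquad\Psi_0\colon\cA_0\longrightarrow R\phi_*\bT .$$

\begin{proposition}\label{prop-cone}
The cone of $\Psi_0$ is $K^+(\bT)$. The cone $\mathcal C$ of $\Psi$ lies in an exact triangle
$$K^+(\bT)\longrightarrow\mathcal C\longrightarrow K^+(\cO)\otimes T_J .$$
The map $\bH^i(J,\cA)\to H^i(G,T_G)$ is bijective for $i\leq\rho-2$ if $l\geq1$, for $i\leq\rho-1$ if $k<l$, and for all $i$ if $k=1$ and $l\leq0$.
\end{proposition}

\begin{proof}
The map $\Psi_0$ is pulled back from $\mathsf H$, so we may compute its cone there. The complex $\cA_0$ has the subcomplex $[\End(F)\to\Hom(E,F)]=\cP^\vee\otimes F[-1]$, with quotient $[\Hom(F,E)\to\End(E)/\cO]$. On these two pieces $\Psi_0$ is, up to sign, given by the maps of Lemma \ref{lem-zero}. So $\Psi_0$ is a quasi-isomorphism in graded degrees less than $t-1$.

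For reasons of degree, $\Psi_0$ is represented by a chain map to $K^0(\bT)$. Both $\cA_0$ and $K^0(\bT)$ are free complexes generated in degrees at most one. Hence this chain map is a quasi-isomorphism, and the cone of $\Psi_0$ is $K^+(\bT)$.

The triangle now follows from \eqref{atiyah} and the case $\cV=\cO$ of Lemma \ref{lem-zero}. The last assertion follows from \eqref{top}, Lemma \ref{lem-length} and Proposition \ref{prop-neg}.
\end{proof}

\begin{proposition}\label{prop-A}
Let $k,l\geq2$ and $\rho\geq1$.
\begin{enumerate}
\item For $i\leq\rho$ we have $\bH^i(J,\cA)\cong H^1(C,T_C\otimes\bigwedge^{i-1}\cN)$. This space has dimension $(3g-1-2i)\binom{g-1}{i-1}$.
\item There is an isomorphism $H^1(C,T_C)\to\bH^1(J,\cA)$ whose composite with $\Psi$ is the Kodaira--Spencer map of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $d=\rho+(k-1)(l+1)\geq\rho+2$. Proposition \ref{prop-cone} for $r=0$ therefore gives
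\begin{equation}\label{sym}
\bH^i(J,\cA)\cong H^i(C^{(d)},T_{C^{(d)}})\qquad(i\leq\rho).
\end{equation}

(1) The bundle $T_{C^{(d)}}$ is the direct image of $\cO_\Sigma(\Sigma)$, where $\Sigma\subset C\times C^{(d)}$ is the universal divisor \cite[Chapter IV, \S2]{ACGH}. Under the isomorphism $\Sigma\cong C\times C^{(d-1)}$, the sheaf $\cO_\Sigma(\Sigma)$ becomes $T_C\otimes\cO(\Sigma')$, where $\Sigma'$ is the universal divisor of degree $d-1$.

The direct images on $C$ of $\cO_{C\times C}(\Delta)$ are $\cO_C$ and $\cN$. Apply the K\"unneth formula on $C\times C^{d-1}$ and take invariants under the symmetric group. This shows that the $j$-th direct image of $\cO(\Sigma')$ on $C$ is $\bigwedge^j\cN$ for $j\leq d-1$.

Since $\det\cN=\omega_C$, we have $T_C\otimes\bigwedge^j\cN=\bigwedge^{g-1-j}\cN^\vee$. For $j\leq g-2$ this embeds in a sum of copies of $\cN^\vee$, so it has no sections. As $\rho\leq g-4$, the Leray spectral sequence and Riemann--Roch give (1).

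(2) Take a first order deformation of $C$, and lift $x_0$ and $D$ to it. We get a deformation $\gamma_\varepsilon\colon E_\varepsilon\to F_\varepsilon$ of $\gamma$, on a deformation $J_\varepsilon$ of $J$. Trivialize $(J_\varepsilon,E_\varepsilon,F_\varepsilon)$ on an affine cover. The transition maps and the local derivatives of $\gamma_\varepsilon$ form a \v Cech cocycle of degree one in $\cA$.

For every $r$, the induced deformation of $G^r_d$ is the zero scheme of $\gamma_\varepsilon|_S$ in $\Gr(k,E_\varepsilon)$. Its Kodaira--Spencer class is thus the image of this cocycle under $\Psi$. Now take $r=0$. By \eqref{sym} and Kempf's theorem \cite{Ke}, the class of the cocycle is independent of the choices and defines an isomorphism $H^1(C,T_C)\to\bH^1(J,\cA)$.
\end{proof}

\section{Multiplication by minors}

In this section we assume that
$$2\leq k\leq l,\qquad1\leq\rho\leq k-1 .$$
Put $w=k(l-k)$ and $N=w+k$. Call $y\in C^w$ \emph{good} if its entries are distinct and $h^0(kx+y)=1$ for all $x\in C$. Here $y$ also denotes the divisor $\sum y_j$. Write $\cL_y=\bigotimes_j\cL_{y_j}$.

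\begin{lemma}\label{lem-good}
A general $y\in C^w$ is good.
\end{lemma}

\begin{proof}
The divisors of degree $N$ with $h^0\geq2$ form a set of dimension at most $\dim G^1_N(C)+1$. It is empty or of dimension at most
$$2N-g-1=w-(k-1)^2-\rho<w .$$
The map $(x,y)\mapsto kx+y$ is finite, so the lemma follows.
\end{proof}

Let $\gamma'\colon E'\to F'$ be the map of bundles on $C\times J$ whose fibre at $(x,L)$ is
$$H^0(L(D-x))\longrightarrow H^0(L(D-x)|_D).$$
Put $\cP'=[E'\to F']$. Then $E'\subset E$ is a subbundle of corank one, and $F'=\bigoplus_{p\in D}\cO_C(-p)\boxtimes\cL_p$. The natural map $F'\to F$ is an isomorphism over $C\setminus D$, and it identifies $\gamma'$ with $\gamma|_{E'}$ there. Also $\det F'\otimes\det E'^\vee=\Theta\otimes\cL$.

\begin{lemma}\label{lem-vanish}
If $y$ is good, then $\bH^i\big(C\times J,(\cP'^\vee)^{\otimes N}\otimes\cL^k\otimes\cL_y\big)=0$ for $i\leq0$.
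\end{lemma}

\begin{proof}
Let $T=C\times C^N$, with coordinates $(x,z)$, and let $\Delta_j=\{x=z_j\}$. By Serre duality and the K\"unneth formula, the group is dual to
$$H^{g+1-i}\Big(T\times J,\ \omega_C\big(-\textstyle\sum\Delta_j\big)\otimes\mathcal M\Big),\qquad\mathcal M=\bigotimes_j\cL_{z_j}\otimes\cL_x^{-k}\otimes\cL_y^{-1}.$$
Here $\omega_C$ comes from the coordinate $x$. The family $\mathcal M$ of line bundles on $J$ is classified by the map
$$a\colon T\longrightarrow\Pic^0(J)\cong\Pic^0(C),\qquad(x,z)\longmapsto\textstyle\sum z_j-kx-y .$$
The derived direct image of the normalized Poincar\'e bundle is the skyscraper $\mathbb C_0[-g]$ \cite[\S13]{Mu1}. So the derived direct image of $\mathcal M$ on $T$ is $\mathcal M_0\otimes La^*\mathbb C_0[-g]$. Here $\mathcal M_0=L_0^{-k}\boxtimes L_0^{\boxtimes N}$ for a fixed $L_0\in J$.

The Abel map of $C^{(N)}$ is a closed immersion over the open set where $h^0\leq1$. As $y$ is good, the scheme $\Xi=a^{-1}(0)$ is therefore the pullback of $C^N\to C^{(N)}$ along $x\mapsto kx+y$. In particular $\varpi\colon\Xi\to C$ is finite and flat. The complex $La^*\mathbb C_0$ lives in degrees $\leq0$ and is supported on the curve $\Xi$. This proves the lemma for $i<0$.

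The bundles $\mathcal M_0$ and $\cO(\sum\Delta_j)$ descend to $C\times C^{(N)}$. Their restrictions to $\Xi$ are thus pulled back from $C$, and they equal $\cO_\Xi$ and $\varpi^*T_C^k(y)$. So for $i=0$ we need the vanishing of $H^1(\Xi,\varpi^*\omega_C^{k+1}(-y))$, or dually of
$$H^0\big(\Xi,\ \omega_{\Xi/C}\otimes\varpi^*T_C^k(y)\big).$$
The line bundle $\omega_{\Xi/C}$ is the restriction of $\cO(\sum_{j<j'}\{z_j=z_{j'}\})$.

The curve $\Xi$ has no embedded points. Over $C\setminus y$ it is the disjoint union of the permuted copies of the closed subscheme
$$\Xi_0=\{(x,z_1,\dots,z_k,y)\,:\,z_1+\dots+z_k=kx\}.$$
It is therefore enough to prove the vanishing on $\Xi_0$. In a local coordinate, $\Xi_0$ is defined by the elementary symmetric functions of the differences $z_j-x$. So the graded pieces of $\cO_{\Xi_0}$ for the powers of its nilradical are sums of copies of $\omega_C^j$, with $0\leq j\leq\binom k2$. On the reduced curve, $\omega_{\Xi/C}$ restricts to $T_C^{\binom k2}(ky)$. Our line bundle on $\Xi_0$ is thus filtered by line bundles on $C$ of degree at most
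$$(k+1)w-k(2g-2).$$
This is negative, because $w<g-1$.
\end{proof}

\begin{proposition}\label{prop-minors}
Let $y$ be good, and put $X=\Theta^{-k}\otimes\cL_y$.
\begin{enumerate}
\item The map $\delta\colon H^g(J,X)\to H^g(J,X\otimes\Lambda)$ is injective.
\item If $k=l$ and $\rho\leq k-2$, then the sequence
$$H^g(J,X)\xrightarrow{\ \delta\ }H^g(J,X\otimes\Lambda)\longrightarrow H^g(J,X\otimes\Syz(E,F)^\vee)$$
is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Section 3 to $\gamma'$, with the same $k$. The numbers $t$, $l$, $c$ become $t-1$, $l+1$, $c+k$. Since $\rho<k$, we have $W^r_{d-1}(C)=\emptyset$. So all the complexes $K'(\cV)$ attached to $\gamma'$ are exact on $C\times J$. Put $h=l+1-k$, so that $hk=N$. Consider the cochain complex
$$M^\bullet=K'\big((\det S^\vee)^h\big)\otimes\cL^k\otimes\cL_y\,[-c-k].$$
By duality and \eqref{omega}, $M^\bullet\cong K'(\cO)^\vee\otimes X$. It therefore begins in degree zero with
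$$X\xrightarrow{\ \wedge^t\gamma'\ }X\otimes\textstyle\bigwedge^tE'^\vee\otimes\bigwedge^tF'\longrightarrow X\otimes\Syz(E',F')^\vee .$$

By Lemma \ref{lem-zero}, its subcomplex of level zero is $\bS_{(h^k)}(\cP'^\vee)\otimes\cL^k\otimes\cL_y[-c-k]$. This lies in degrees at least $c+k-N=k^2\geq4$. The terms of the quotient $M^+$ are negative on every $\{x\}\times J$, as in Proposition \ref{prop-neg}. Let $\cR^\bullet$ be the complex of vector bundles on $C$ formed by their $g$-th direct images. As $M^\bullet$ is exact,
$$\bH^i(C,\cR^\bullet)=\bH^{g+i}(C\times J,M^+)=\bH^{\rho-k+i+1}\big(C\times J,\ \bS_{(h^k)}(\cP'^\vee)\otimes\cL^k\otimes\cL_y\big).$$
By Lemma \ref{lem-vanish} this vanishes for $i\leq k-1-\rho$. Hence $H^0(\cR^0)\to H^0(\cR^1)$ is injective. If $\rho\leq k-2$, then moreover
\begin{equation}\label{R}
H^0(C,\cR^0)\longrightarrow H^0(C,\cR^1)\longrightarrow H^0(C,\cR^2)
\end{equation}
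is exact. Note that $\cR^0=H^g(J,X)\otimes\cO_C$.

(1) A class killed by $\delta$ is a section of $\cR^0$ whose image in $\cR^1$ vanishes over $C\setminus D$. The image is then zero, so the class is zero.

(2) Let $\eta$ be in the kernel of the second map. Write $\eta=(\eta_I)$, where $I$ runs over the subsets of $D$ of size $t$, and $\eta_I\in H^g(X\otimes\cL_I\otimes\bigwedge^tE^\vee)$. Restricting forms to $E'$ turns $\eta_I$ into a section $\eta_I'$ of the bundle $V_I$ on $C$ with fibres $H^g(X\otimes\cL_I\otimes\bigwedge^tE_x'^\vee)$. We have $\cR^1=\bigoplus_IV_I(-I)$.

We claim that $\eta'_I$ vanishes at every $p\in I$. Let $\gamma_p\colon E\to\cL_p$ be the component of $\gamma$ at $p$. Its kernel is $E'_p$. The identity $\gamma_p\wedge\bigwedge_{p'\in I}\gamma_{p'}=0$ is a linear syzygy among the minors, so $\gamma_p\wedge\eta_I=0$. Consider the exact sequence
$$0\longrightarrow\textstyle\bigwedge^tE_p'^\vee\xrightarrow{\ \gamma_p\wedge\ }\cL_p\otimes\bigwedge^{t+1}E^\vee\longrightarrow\cL_p\otimes\bigwedge^{t+1}E_p'^\vee\longrightarrow0 .$$
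Up to an element of $\Pic^0(J)$, the last term tensored with $X$ is $(\det E'_p)^{k-1}\otimes\bigwedge^{k-2}E'_p$. This is negative by Lemma \ref{lem-neg}. So $\gamma_p\wedge$ is injective on $H^g$, and the claim follows.

Thus $\eta'=(\eta'_I)$ is a section of $\cR^1$. Its image in $\cR^2$ vanishes over $C\setminus D$, because $\Syz(E',F)\subset\Syz(E,F)$. By \eqref{R}, $\eta'$ is the image of some $\epsilon\in H^g(J,X)$. After replacing $\eta$ by $\eta-\delta\epsilon$, we may assume that $\eta'=0$.

Then $\mathrm{ev}_x\wedge\eta_I=0$ for all $x\in C$, where $\mathrm{ev}_x$ is the evaluation map of $E$ at $x$. Under the isomorphism $\bigwedge^tE^\vee=\det E^\vee\otimes\bigwedge^kE$, this operation is contraction with $\mathrm{ev}_x$. Now $\bigwedge^kE$ is a summand of $E^{\otimes k}$, and $X\otimes\det E^\vee$ is negative. Lemma \ref{lem-eval} gives $\eta_I=0$.
\end{proof}

\section{Cohomology of $K^+(\bT)$ in low degrees}

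\begin{proposition}\label{prop-low}
Let $k,l\geq2$ and $\rho\geq1$. Assume that $k\leq l$ or $\rho\geq3$, and exclude the cases where $k=l=2$ and $\rho\leq2$. Then $\bH^i(J,K^+(\bT))=0$ for $i\leq1$.
\end{proposition}

\begin{proof}
By \eqref{top}, we must show that $H^g(J,K^+_\bullet(\bT))$ is exact in all positions $n\geq g-1=c+\rho-1$. Lemma \ref{lem-length} gives this if $\rho\geq3$, and also if $\rho=2$ and $k<l$.

Suppose that $k=l\geq3$ and $\rho\leq2$. By Lemma \ref{lem-ends}(2) and Proposition \ref{prop-minors}(1), the complex is exact in position $c+1$. If $\rho=1$, then Lemma \ref{lem-ends}(2) and Proposition \ref{prop-minors}(2) give exactness in position $c$ as well.

Finally suppose that $k<l$ and $\rho=1$. Let $\epsilon\in H^g(K_c(\bT))$ be killed by the differential. By Lemma \ref{lem-ends}(1), $\delta\epsilon=0$. We may regard $\epsilon$ as a class with values in $\Theta^{-k}\otimes E^{\otimes w}$, or in $\bigoplus_{p\in D}\Theta^{-k}\otimes E^{\otimes(w-1)}\otimes\cL_p$. Evaluate the factors $E$ at general points of $C$. The resulting classes lie in spaces $H^g(\Theta^{-k}\otimes\cL_y)$, and $y$ is good by Lemma \ref{lem-good}, since the points of $D$ are general. These classes are killed by $\delta$, so they vanish by Proposition \ref{prop-minors}(1). By Lemma \ref{lem-eval}, $\epsilon=0$.
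\end{proof}

\begin{proposition}\label{prop-six}
If $(g,r,d)=(6,1,5)$, then $\bH^i(J,K^+(\bT))=0$ for $i\leq0$, and $\dim\bH^1(J,K^+(\bT))\leq1$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem-length}. By Lemma \ref{lem-ends}(2), $\bH^1$ is the kernel of $\delta$ on $H^g(J,\Theta^{-2})=H^0(J,\Theta^2)^\vee$. Here $\Theta$ is the bundle of the theta divisor in $J=\Pic^{g-1}(C)$. For $a\in\Pic^0(C)$, let $\vartheta_a$ be an equation of $\{L:h^0(L\otimes a)>0\}$. Wirtinger duality
$$\epsilon\longmapsto\big(a\mapsto\epsilon(\vartheta_a\vartheta_{-a})\big)$$
identifies $H^0(J,\Theta^2)^\vee$ with the space of second order theta functions on $\Pic^0(C)$.

Take distinct points $p_1,p_2\in D$, and $y_1,y_2\in C\setminus D$. Put $a=p_1+p_2-y_1-y_2$. The determinant of
$$E_{D-y_1-y_2}\longrightarrow\bigoplus_{p\neq p_1,p_2}\cL_p$$
is $\vartheta_a$, and it is the image of $\delta$ under a bundle map from $\Lambda$. So if $\delta\epsilon=0$, the theta function of $\epsilon$ vanishes at $a$. As a function of $p_1$ or of $p_2$, this theta function is a section of a line bundle of degree $2g$ on $C$. Since $m$ is large, it vanishes on all of $C^{(2)}-C^{(2)}$.

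Let $\Gamma_{00}\supset\Gamma_{00}^{(2)}\supset\Gamma_{11}$ be the spaces of second order theta functions that, respectively, vanish on $C-C$, are singular along $C-C$, and vanish on $C^{(2)}-C^{(2)}$. Let $I(2)$ be the space of quadrics containing the canonical curve. For a curve which is neither hyperelliptic nor trigonal we have \cite[\S1]{PP}
$$\dim\Gamma_{00}=2^g-1-\tbinom{g+1}2,\qquad\Gamma_{00}/\Gamma_{00}^{(2)}\cong\textstyle\bigwedge^3H^0(\omega_C),\qquad\Gamma_{00}^{(2)}/\Gamma_{11}\cong\Sym^2I(2).$$
In genus six this gives $\dim\Gamma_{11}=42-20-21=1$.
\end{proof}

\section{On the geometry of $G$ and $W$}

Throughout this section $k,l\geq2$ and $\rho\geq1$.

\subsection{Cohomology of the tangent bundle}

\begin{theorem}\label{thm-cohomology}
Suppose that $0\leq i\leq\rho-2$, or that $d\leq g-2$ and $0\leq i\leq\rho-1$. Then $H^i(G,T_G)\cong H^1(C,T_C\otimes\bigwedge^{i-1}\cN)$, and this space has dimension $(3g-1-2i)\binom{g-1}{i-1}$.
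\end{theorem}

\begin{proof}
The condition $d\leq g-2$ means that $k<l$. Combine Propositions \ref{prop-cone} and \ref{prop-A}.
\end{proof}

\subsection{Deformations}

Put $J^\circ=J\setminus W^{r+1}_d$, $W^\circ=W\cap J^\circ$ and $G^\circ=\phi^{-1}(W^\circ)$. Then $G^\circ\cong W^\circ$. The locus in $G$ where $h^0=k+j$ has codimension $j(l+j)$. So $G\setminus G^\circ$ has codimension at least three. The scheme $W$ is normal and determinantal of the expected codimension, and hence a deformation of $C$ induces a flat deformation of $W$. Serre duality exchanges $k$ and $l$. It identifies the corresponding pairs $(J,W)$, also in families.

\begin{theorem}\label{thm-abstract}
Let $\rho\geq2$ and $(g,r,d)\neq(6,1,5)$. The Kodaira--Spencer maps from $H^1(C,T_C)$ to the spaces of first order deformations of $G$ and of $W$ are bijective. The Kuranishi spaces of $C$, $G$ and $W$ are isomorphic.
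\end{theorem}

\begin{proof}
If $\rho=2$, then $W^{r+1}_d$ is empty and $G=W$, so we may assume that $k\leq l$. Thus Proposition \ref{prop-low} applies in all cases. By Lemma \ref{lem-length} we also have $\bH^i(J,K^+(\cO))=0$ for $i\leq1$. Proposition \ref{prop-cone} now gives $\bH^1(J,\cA)\cong H^1(G,T_G)$. Proposition \ref{prop-A}(2) then proves the assertion on first order deformations of $G$.

Since $W$ is normal, a first order deformation of $W$ is determined by its restriction to $W^\circ$. So these deformations inject into $H^1(W^\circ,T_{W^\circ})$. By the codimension estimate, this group is $H^1(G,T_G)$. The composite map from $H^1(C,T_C)$ is bijective, which proves the assertion for $W$.

Finally, the Kuranishi space of $C$ is smooth. A map from a smooth germ that is bijective on tangent spaces is an isomorphism.
\end{proof}

\begin{theorem}\label{thm-pair}
Let $(g,r,d)\neq(5,1,4),\,(6,1,5)$. Then $H^1(C,T_C)$ maps bijectively onto the space of first order deformations of the pair $(J,W)$, and $H^0(W,N_{W/J})=H^0(J,T_J)$.
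\end{theorem}

\begin{proof}
We may assume that $k\leq l$. By Propositions \ref{prop-cone} and \ref{prop-low}, the map $\bH^i(J,\cA_0)\to\bH^i(G,\bT)$ is bijective for $i=1$ and injective for $i=2$. The same holds for restriction from $G$ to $G^\circ$, by the codimension estimate. On $G^\circ$ we have $\bT\simeq N^\circ[-1]$, where $N^\circ$ is the normal bundle of $W^\circ$ in $J^\circ$. Also $H^i(J,T_J)=H^i(J^\circ,T_{J^\circ})$ for $i\leq1$.

The symbol and the map $\Hom(E,F)\to N^\circ$ define a chain map $\cA|_{J^\circ}\to[T_{J^\circ}\to N^\circ]$. The five lemma, applied to the cohomology sequence of \eqref{atiyah}, gives
$$\bH^1(J,\cA)\cong\bH^1\big(J^\circ,[T_{J^\circ}\to N^\circ]\big).$$
The right side classifies the first order deformations of $(J^\circ,W^\circ)$. A first order deformation of $(J,W)$ is determined by its restriction to $J^\circ$, because $J$ and $W$ are normal. The cocycle used for Proposition \ref{prop-A}(2) maps to the class of the induced deformation of the pair. This proves the first assertion.

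Since $W$ is normal, $H^0(W,N_{W/J})=H^0(W^\circ,N^\circ)=\bH^1(J,\cA_0)$. As $\bH^0(J,\cA)=0$, the sequence \eqref{atiyah} gives an exact sequence
$$0\longrightarrow H^0(J,T_J)\longrightarrow H^0(W,N_{W/J})\longrightarrow H^1(C,T_C)\longrightarrow H^1(J,T_J).$$
The last map is injective, because $C$ is not hyperelliptic.
\end{proof}

\subsection{Genus six}

Let $g=6$ and $W=W^1_5(C)$. This is a smooth surface of class $\theta^4/12$. We use three results on Prym varieties.

\begin{enumerate}
\item[(P1)] (Recillas \cite{Re}.) Let $|A|$ be a simply branched base point free $g^1_4$ on $C$. Let $\widetilde X\subset C^{(2)}$ be the curve of pairs contained in its divisors. Passing to the complementary pair defines an \'etale double cover $\widetilde X\to X$, where $X$ is trigonal of genus $7$. The correspondence $x\mapsto\widetilde X\cap(x+C)$ identifies $\Pic^0(C)$ with the Prym variety, as principally polarized abelian varieties.
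\item[(P2)] (Beauville \cite[Th\'eor\`eme 1]{Be}.) Let $\widetilde X\to X$ be a connected \'etale double cover of a curve of genus $7$, with Prym polarization $\xi$. Let $|M|$ be a complete $g^2_6$ on $X$ that contains a reduced divisor. Let $P^+$ be a component of $\mathrm{Nm}^{-1}(M)\subset\Pic^6(\widetilde X)$. Let $\mathcal S^+$ be the part of the preimage of $|M|$ in $\widetilde X^{(6)}$ that maps to $P^+$. Then the direct image of the cycle $\mathcal S^+$ in $P^+$ has class $\xi^4/12$.
\item[(P3)] (Mumford \cite[\S7]{Mu2}.) If a curve $X$ of genus $7$ is not hyperelliptic, trigonal or bielliptic, then the theta divisor of its Prym variety has a singular locus of dimension at most one. In particular the Prym variety is not a Jacobian.
\end{enumerate}

\begin{lemma}\label{lem-prym}
If $C$ is general, there is a one parameter deformation of $W$ that is not induced by a deformation of $C$.
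\end{lemma}

\begin{proof}
Choose $A$ as in (P1). For $L\in J$, let $L^{[2]}$ be the secant bundle of $L$ on $C^{(2)}$, and put $N_L=\det L^{[2]}|_{\widetilde X}$. The diagonal of $C^{(2)}$ meets $\widetilde X$ in degree $18$, so $\deg N_L=3\cdot5-9=6$. By (P1), the map $L\mapsto N_L$ identifies $J$ with a component $P^+$ of $\mathrm{Nm}^{-1}(M)$, for some $M\in\Pic^6(X)$.

A general $L\in W$ is a base point free pencil. The determinant of $H^0(L)\otimes\cO\to L^{[2]}$ does not vanish identically on $\widetilde X$, since a map of degree five cannot factor through one of degree four. So $N_L$ is effective for all $L\in W$. As $\dim W=2$, this forces $h^0(M)\geq3$, and Clifford's theorem gives $h^0(M)=3$. A non-hyperelliptic curve of genus $7$ has no $g^2_5$, so $|M|$ is base point free.

By (P2), the direct image of $\mathcal S^+$ in $P^+=J$ is an effective cycle with the same class as $W$. It contains $W$, so it equals $W$.

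Next we deform $(\widetilde X\to X,M)$. Let $\tau$ be the $g^1_3$ of $X$. For any $g^2_6$ $M'$ on $X$, the base point free pencil trick gives
$$h^0(M'-\tau)+h^0(\omega_X-M'-\tau)\geq3 .$$
Both bundles have degree three, so $M'$ is $2\tau$ or $\omega_X-2\tau$. Hence the triples $(\widetilde X\to X,M)$ with $X$ trigonal have $15$ moduli. On the other hand, the relative $W^2_6$ over the moduli space of double covers has dimension at least $18+7-9=16$ at every point.

So there is a family $(\widetilde X_b\to X_b,M_b)$ over a smooth pointed curve $(B,0)$, deforming our triple, with $h^0(M_b)=3$ and with $X_b$ not trigonal for $b\neq0$. A trigonal curve of genus $7$ is neither hyperelliptic nor bielliptic. After passing to an \'etale neighbourhood of $0$, we may assume the same for all $X_b$, and that $P^+$ extends to a family $P^+_b$. By (P3), $P_b^+$ is not a Jacobian for $b\neq0$.

The schemes $\mathcal S^+_b$ form a flat family, being finite and flat over the planes $|M_b|$. The direct image of its total space is an effective $3$-cycle in the family of the $P_b^+$, and this cycle specializes to $W$ at $0$. It is therefore a single variety $\mathcal W$ with multiplicity one. The fibre of $\mathcal W$ at $0$ is generically reduced, and its support is the smooth surface $W$. By Hironaka's lemma \cite[Chapter III, Lemma 9.12]{Ha}, this fibre is $W$ as a scheme. So $\mathcal W\to B$ is a smooth deformation of $W$ near $0$.

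Suppose that $\mathcal W$ were induced by a deformation $C_b$ of $C$. The restriction map $H^1(J,\mathbb Z)\to H^1(W,\mathbb Z)$ is injective, because $W$ generates $J$. The Hodge structures of $P_b^+$ and of $\Pic^5(C_b)$ would both be induced on this lattice by that of $\mathcal W_b$, and their polarizations would agree. Then $P_b^+$ would be a Jacobian, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm-six}
For every Petri curve $C$ of genus six, the Kuranishi space $\mathcal K$ of $W^1_5(C)$ is smooth of dimension $16$. The Kuranishi space of $C$ embeds in it as a smooth hypersurface.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-length} and Propositions \ref{prop-cone} and \ref{prop-six}, we have $\bH^0(J,\mathcal C)=0$ and $\dim\bH^1(J,\mathcal C)\leq1$. By Proposition \ref{prop-A}, the map $H^1(C,T_C)\to H^1(W,T_W)$ is therefore injective, and $h^1(W,T_W)\leq16$. So the Kuranishi space of $C$ embeds as a smooth subspace $\mathcal K_0\subset\mathcal K$ of dimension $15$.

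The Kuranishi family of $W$ is complete at all nearby points of $\mathcal K$. By Lemma \ref{lem-prym}, through a general point of $\mathcal K_0$ there passes an arc in $\mathcal K$ that is not contained in $\mathcal K_0$. Hence $\mathcal K_0$ is not an irreducible component of $\mathcal K$, and $\dim\mathcal K\geq16$. The tangent space of $\mathcal K$ has dimension at most $16$, so $\mathcal K$ is smooth of dimension $16$.
\end{proof}

\end{document}
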